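\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\E}{\mathbf E}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\mathbf e_p}
\newcommand{\eps}{\varepsilon}
\newcommand{\muST}{\mu_{\tt ST}}
\newcommand{\mand}{\qquad\mbox{and}\qquad}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{\bf An elementary approach to the average statistics
of elliptic curves of small height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the asymptotic formulae of Banks and Shparlinski
for the Sato--Tate, cyclicity and divisibility statistics of the curves
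$Y^2=X^3+aX+b$ modulo primes $p\le x$, averaged over $|a|\le A$ and
$|b|\le B$, where $A,B\ge x^\eps$ and $AB\ge x^{1+\eps}$. Neither the large
sieve nor the fourth moment of character sums is used; the main point is
that a nonzero integer has few prime divisors. In the Sato--Tate case we
also avoid Deligne's theorem, and obtain a power saving from the class
number formulae of Deuring and Dirichlet.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Let $\E_{a,b}$ be the curve $Y^2=X^3+aX+b$ with $a,b\in\Z$. For a prime
$p>3$ that does not divide $4a^3+27b^2$, the Hasse bound allows us to write
$$
p+1-\#\E_{a,b}(\Fp)=2\sqrt p\,\cos\psi_{a,b}(p),
\qquad \psi_{a,b}(p)\in[0,\pi].
$$
Questions about the variation of $\E_{a,b}(\Fp)$ with $p$ are hard for a
single curve. Since the work of Fouvry and Murty~\cite{FoMu} and of David
and Pappalardi~\cite{DP}, they have been studied on average over a box
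$|a|\le A$, $|b|\le B$, which one would like to be small. Banks and
Shparlinski~\cite{BS} answered three such questions for the primes $p\le x$
under the conditions
\begin{equation}\label{eq:range}
A,B\ge x^\eps\mand AB\ge x^{1+\eps},
\end{equation}
assuming for convenience that also $A,B\le x^{1-\eps}$. Our purpose is to
prove their theorems by simpler means.

\subsection{Our Results}

Consider the triples $(a,b,p)$ with $|a|\le A$, $|b|\le B$, $p\le x$ and
$p\nmid 4a^3+27b^2$. In the notation of~\cite{BS},
\begin{itemize}
\item $N^{\tt ST}_{\alpha,\beta}(A,B;x)$ counts those with
$\alpha\le\psi_{a,b}(p)\le\beta$;
\item $N^{\tt C}(A,B;x)$ counts those for which $\E_{a,b}(\Fp)$ is cyclic;
\item $N^{\tt D}_m(A,B;x)$ counts those with $m\mid\#\E_{a,b}(\Fp)$.
\end{itemize}
Theorems~\ref{thm:ST}, \ref{thm:C} and~\ref{thm:D} are the asymptotic
formulae of~\cite{BS} for these quantities, with the error terms stated
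there and in the whole range~\eqref{eq:range}. They come from
Theorem~\ref{thm:aver}, which says that for most $p$ the box meets a union
of isomorphism classes in the expected number of points. The estimate
of~\cite[Section~3.1]{BS} for an individual prime is no longer needed, but
we recover it in full as Theorem~\ref{thm:single}.

\subsection{Our Method}

To pass from the box to $\Fp^2$, Banks and Shparlinski detect isomorphisms
with multiplicative characters. They then apply the fourth moment bound of
Ayyad, Cochrane and Zheng~\cite{ACZ}, the P\'olya--Vinogradov inequality,
and a theorem of Garaev~\cite{Gar} based on the large sieve. The argument of
Baier~\cite{Ba1,Ba2} (see also~\cite{BZ,BCD}) is more direct, but it also
rests on mean value theorems for character sums and, for thin boxes, on
Garaev's theorem.

We instead use additive characters, as Fouvry and Murty did, but only in the
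longer variable, and the only exponential sum we estimate is a geometric
series. Suppose that $A\ge B$. Completion replaces $a$ by a frequency $h$ of
size about $H=x/A$. The Fourier coefficients are constant along the orbits
$(u^{-4}h,u^6b)$, so Parseval's identity reduces the problem to an
\emph{upper bound} for the number of solutions to
$$
h_1^6b_1^4\equiv h_2^6b_2^4\pmod p.
$$
On average over $p$ this bound is immediate: either the two sides are equal
as integers, or their difference has $O(\log x)$ prime divisors. The
frequency $h=0$ is handled by Lemma~\ref{lem:char}, which needs only the
trivial bound for a character sum by its modulus.

For the Sato--Tate main term, \cite{BS} makes Birch's theorem~\cite{Birch}
effective by means of an estimate of Katz~\cite{Katz} and a discrepancy
inequality of Niederreiter~\cite{Nied}. This depends on Deligne's work on
the Weil conjectures. So do the proof of Murty and Prabhu~\cite{MP} and the
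treatment of one-parameter families of length $x^{1/2+\eps}$ in~\cite{Shp},
which uses a bound of Michel~\cite{Mich}. We use Lemma~\ref{lem:char} a
second time, to replace the $L$-values in the class number formula by a
periodic function. Truncation of these $L$-values is standard, and it leads
to Sato--Tate laws in short intervals with logarithmic savings;
see~\cite{BZ,DKS}. Here the mean of the periodic function need not be
computed, because the total number of curves determines it.

For the other two main terms we quote, as~\cite{BS} does, the counts of
curves over $\Fp$ due to Vl\u{a}du\c{t}~\cite{Vlad} and Howe~\cite{Howe},
and the Siegel--Walfisz theorem. None of these involves the box.

Several devices below are borrowed. Raising a short character sum to a high
power is familiar from applications of the large sieve, and the duality
argument in Lemma~\ref{lem:char} is of the kind used by Elliott~\cite{Ell}.
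Counting congruences through the prime divisors of a difference is the idea
of Gallagher's larger sieve~\cite{Gal}. The divisor argument in
Section~\ref{sec:single} is close to the proof of the fourth moment bound by
Friedlander and Iwaniec~\cite{FI}.

\subsection{Notation}

The letters $p,q$ denote primes, $A,B$ are positive integers, and $x\ge2$.
Implied constants and the terms $o(1)$ may depend on $\eps$ and $K$ only.
The primes $2$ and $3$ contribute $O(AB)$ to each counting function, so we
always take $p>3$. We put $\ep(z)=\exp(2\pi iz/p)$, and we use the bound
$\tau(n)\le n^{o(1)}$ for the divisor function.

\section{Preliminaries}

\subsection{Character sums}

For a Dirichlet character $\chi$, put $S(\chi,y)=\sum_{1\le n\le y}\chi(n)$.
If $\chi$ is nonprincipal, then $|S(\chi,y)|$ is at most the modulus
of~$\chi$.

\begin{lemma}\label{lem:char}
For every $\eps>0$ there is $\eta>0$ with the following property. Let
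$\chi_1,\dots,\chi_J$, with $J\le x$, be nonprincipal characters to moduli
at most $x$. Suppose that, for each $i$, the character
$\chi_i\overline\chi_j$ is principal for at most $x^{1/2}$ indices $j$. Then
$$
\sum_{j\le J}|S(\chi_j,y)|\ll y\,x^{1-\eta}\qquad(y\ge x^\eps).
$$
\end{lemma}

\begin{proof}
The sum is at most $x^2$, so we may assume that $y\le x^2$. Put
$k=\lceil3/\eps\rceil$ and $N=y^k\ge x^3$. Then
$S(\chi,y)^k=\sum_{n\le N}c_n\chi(n)$, where $c_n$ is independent of $\chi$
and $0\le c_n\le\tau(n)^k\le x^{o(1)}$. For suitable $z_j$ with $|z_j|=1$,
the Cauchy inequality gives
$$
\sum_j|S(\chi_j,y)|^k=\sum_{n\le N}c_n\sum_jz_j\chi_j(n)
\le x^{o(1)}\Bigl(N\sum_{i,j}|S(\chi_i\overline\chi_j,N)|\Bigr)^{1/2}.
$$
At most $x^{3/2}$ pairs $(i,j)$ give a principal character, and each of the
others contributes at most $x^2$. The last sum is therefore at most
$Nx^{3/2}+x^4\le2Nx^{3/2}$, and the right side is at most $y^kx^{3/4+o(1)}$.
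By the H\"older inequality, $\sum_j|S(\chi_j,y)|\le yx^{1-1/(4k)+o(1)}$.
\end{proof}

Following~\cite{BS}, let $\sigma_p(y)$ be the largest of $1$ and the numbers
$|S(\chi,y)|$, where $\chi$ runs over the nonprincipal characters modulo $p$
of order dividing~$6$. Define $\rho_p(y)$ in the same way with $4$ in place
of~$6$.

\subsection{Distribution of powers}

Call a set $\cS\subseteq\Fp^2$ \emph{invariant} if it is preserved by the
maps $(a,b)\mapsto(u^4a,u^6b)$, $u\in\Fp^*$. These maps take a curve to an
isomorphic one, so every union of isomorphism classes is invariant. Let
$M_p(\cS,A,B)$ be the number of integer pairs with $|a|\le A$ and $|b|\le B$
whose reduction lies in $\cS$, and put
$$
\Delta_p(\cS,A,B)=\Bigl|M_p(\cS,A,B)-\frac{4AB}{p^2}\,\#\cS\Bigr|.
$$
For real $H>0$, put $w_H(h)=\min\{1,H/h\}$ and
$$
V_p(H,B)=\sum_{\substack{1\le h_1,h_2<p,\ \ 1\le b_1,b_2\le B\\
h_1^6b_1^4\equiv h_2^6b_2^4\ (\mathrm{mod}\ p)}}w_H(h_1)\,w_H(h_2).
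$$

\begin{lemma}\label{lem:key}
If $\cS$ is invariant and $H\ge p/A$, then
$$
\Delta_p(\cS,A,B)\ll A\,V_p(H,B)^{1/2}+A\,\sigma_p(B)+B+AB/p.
$$
\end{lemma}

\begin{proof}
Put
$$
F(h,b)=\frac1p\sum_{a\,:\,(a,b)\in\cS}\ep(-ah).
$$
The substitution $a\mapsto u^4a$ shows that
\begin{equation}\label{eq:inv}
F(u^{-4}h,u^6b)=F(h,b)\qquad(u\in\Fp^*).
$$
Discarding the pairs with $p\mid b$ and using Fourier inversion, we get
$$
M_p(\cS,A,B)=\sum_{\substack{|b|\le B\\ p\,\nmid\,b}}\ \sum_{|h|<p/2}F(h,b)
\sum_{|a|\le A}\ep(ah)+O(A+AB/p).
$$

By~\eqref{eq:inv}, the function $F(0,b)$ on $\Fp^*$ depends only on $b$
modulo sixth powers. Hence it equals $\sum_\chi c_\chi\chi(b)$, summed over
the characters of order dividing $6$, with $|c_\chi|\le1$. The coefficient
of the principal character is the mean value $\#\cS/p^2+O(1/p)$. So the
terms with $h=0$ contribute
$$
\frac{4AB}{p^2}\,\#\cS+O\bigl(A\,\sigma_p(B)+B+AB/p\bigr).
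$$

For $n\in\Fp^*$, let $G(n)$ be the maximum of $|F(h,b)|$ over the pairs in
$\Fp^2$ with $h^6b^4=n$, and let $G(n)=0$ if there are none. The orbit
$(u^{-4}h,u^6b)$ of such a pair consists of $(p-1)/2$ pairs with the
same~$n$. Thus~\eqref{eq:inv} and Parseval's identity give
$$
\frac{p-1}2\sum_{n\in\Fp^*}G(n)^2\le\sum_{b\in\Fp^*}\sum_{h\in\Fp}
|F(h,b)|^2\le p-1.
$$
For $0<|h|<p/2$, the geometric sum over $a$ is
$\ll\min\{A,p/|h|\}\le A\,w_H(|h|)$. By the Cauchy inequality, the terms
with $h\ne0$ therefore contribute
\[
\ll A\sum_{n\in\Fp^*}G(n)
\sum_{\substack{1\le h<p,\ 1\le b\le B\\ h^6b^4\equiv n\ (\mathrm{mod}\ p)}}
w_H(h)\ll A\,V_p(H,B)^{1/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:coll}
If $BH\le x$ and $B\le x^2$, then
$$
\sum_{p\le x}V_p(H,B)\le BH\,x^{1+o(1)}.
$$
\end{lemma}

\begin{proof}
Let $r(n)$ be the sum of $w_H(h)$ over the representations $n=h^6b^4$ in
positive integers $h\le x$ and $b\le B$. Then $r(n)=0$ for $n>x^{16}$, and
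$$
r(n)\le\tau(n),\qquad \sum_nr(n)\ll BH\log x.
$$
A nonzero integer of size at most $x^{16}$ has $O(\log x)$ prime divisors.
Hence
\begin{align*}
\sum_{p\le x}V_p(H,B)&\le\sum_{n_1,n_2}r(n_1)r(n_2)\,
\#\{p\le x:\ p\mid n_1-n_2\}\\
&\ll x\sum_nr(n)^2+\Bigl(\sum_nr(n)\Bigr)^2\log x
\le BH\,(x+BH)\,x^{o(1)}.\qedhere
\end{align*}
\end{proof}

Both proofs apply word for word when the two coordinates are interchanged.
One then exchanges $A$ with $B$ and the exponent $4$ with $6$, and replaces
$\sigma_p$ by $\rho_p$. This is what we mean below by \emph{symmetry}.

\subsection{Statistics of elliptic curves}

There are $p(p-1)$ pairs $(a,b)\in\Fp^2$ with $4a^3+27b^2\ne0$. Among them,
let $\cT_p(\alpha,\beta)$, $\cC_p$ and $\cD_p(m)$ be the sets on which,
respectively, $\alpha\le\psi_{a,b}(p)\le\beta$, the group $\E_{a,b}(\Fp)$ is
cyclic, and $m\mid\#\E_{a,b}(\Fp)$. All three sets are invariant.

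In this subsection, $d$ denotes a negative integer with
$d\equiv0,1\pmod4$, and $f,\ell$ are positive integers. The Kronecker symbol
$\chi_d(\ell)=(d/\ell)$ is a nonprincipal character modulo $|d|$, and as a
function of $d$ it has period $4\ell$. Let $\mathsf h(d)$ and $\mathsf w(d)$
be the class number and the number of units of the quadratic order of
discriminant~$d$. By Deuring's theorem~\cite{Deu} (see
also~\cite[Section~1]{Len}), for an integer $t$ with $t^2<4p$ the number of
nonsingular pairs with $\#\E_{a,b}(\Fp)=p+1-t$ is
$$
(p-1)\sum_{df^2=t^2-4p}\frac{\mathsf h(d)}{\mathsf w(d)}.
$$
Dirichlet's formula
$\mathsf h(d)/\mathsf w(d)=\sqrt{|d|}\,L(1,\chi_d)/(2\pi)$
(see~\cite[Part~Four]{Lan}) turns this into
\begin{equation}\label{eq:Deu}
\frac{p-1}{2\pi}\sqrt{4p-t^2}\;\cL(4p-t^2),\qquad\text{where}\quad
\cL(n)=\sum_{df^2=-n}\ \sum_{\ell=1}^\infty\frac{\chi_d(\ell)}{f\ell}.
\end{equation}
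We write $\muST(\alpha,\beta)=\frac2\pi\int_\alpha^\beta\sin^2\theta\,d\theta$.

\begin{lemma}\label{lem:ST}
There is an absolute constant $\gamma>0$ such that, uniformly for
$0\le\alpha<\beta\le\pi$,
$$
\sum_{p\le x}\Bigl|\frac{\#\cT_p(\alpha,\beta)}{p^2}
-\muST(\alpha,\beta)\Bigr|\ll x^{1-\gamma}.
$$
\end{lemma}

\begin{proof}
By dyadic decomposition, it is enough to sum over $x/2<p\le x$. Put $X=4x$
and $Q=X^{1/7}$, and let $\cL_Q(n)$ be the part of $\cL(n)$ with
$f,\ell\le Q$.

The character $\chi_d\chi_{d'}$ is principal only if $dd'$ is a square. For
a given $d$, this happens for at most $X^{1/2}$ values of $d'$ with
$|d'|\le X$, so Lemma~\ref{lem:char} applies to the $\chi_d$ with
$|d|\le X$. Using it for $Q\le y\le X^2$, and the bound
$|S(\chi_d,y)|\le X$ for larger $y$, we obtain by partial summation
\begin{align*}
\sum_{|d|\le X}\Bigl|\sum_{\ell>Q}\frac{\chi_d(\ell)}\ell\Bigr|
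&\le\sum_{|d|\le X}\Bigl(\frac{|S(\chi_d,Q)|}Q
+\int_Q^\infty\frac{|S(\chi_d,y)|}{y^2}\,dy\Bigr)\\
&\ll X^{1-\eta}\log X.
\end{align*}
This deals with each $f\le Q$. For each $f>Q$ there are at most $X/f^2$
values of $d$ with $|d|f^2\le X$, and $L(1,\chi_d)\ll\log X$. Therefore
\begin{equation}\label{eq:trunc}
\sum_{1\le n\le X}|\cL(n)-\cL_Q(n)|\ll X^{1-\eta}(\log X)^2+XQ^{-2}\log X.
\end{equation}

Now fix $p$. As a function of $t$, the term of $\cL_Q(4p-t^2)$ with indices
$f,\ell$ has period $4f^2\ell$ and absolute value at most $1/(f\ell)$. Its
sum over an interval is thus its mean value times the length of the
interval, with an error $O(f)$. Hence there is a number $\kappa_p$ such that
$$
\sum_{t\in I}\cL_Q(4p-t^2)=\kappa_p|I|+O(Q^3)
$$
for every interval $I\subseteq[-2\sqrt p,2\sqrt p]$. The weight
$\sqrt{4p-t^2}$ has total variation $4\sqrt p$, and its integral over
$[2\sqrt p\cos\beta,2\sqrt p\cos\alpha]$ is $2\pi p\,\muST(\alpha,\beta)$.
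So~\eqref{eq:Deu} and partial summation give
\begin{equation}\label{eq:kappa}
\frac{\#\cT_p(\alpha,\beta)}{p(p-1)}=\kappa_p\,\muST(\alpha,\beta)+O(R_p),
\end{equation}
where
$$
R_p=p^{-1/2}\Bigl(Q^3+\sum_{t^2<4p}|\cL(4p-t^2)-\cL_Q(4p-t^2)|\Bigr).
$$
Taking $\alpha=0$ and $\beta=\pi$, we find that $\kappa_p=1+O(R_p)$. We may
therefore replace $\kappa_p$ by $1$ in~\eqref{eq:kappa}, and also $p(p-1)$
by $p^2$, since $R_p\ge1/p$. Finally, each $n\le X$ arises as $4p-t^2$ from
$O(x^{1/2})$ pairs $(p,t)$, so
$$
\sum_{x/2<p\le x}R_p\ll x^{1/2}Q^3+\sum_{1\le n\le X}|\cL(n)-\cL_Q(n)|.
$$
As $x^{1/2}Q^3\ll x^{13/14}$, the lemma follows from~\eqref{eq:trunc}.
\end{proof}

We next state the results quoted for the other two sets. Put
$$
\vartheta_p=\prod_{q\,\mid\,p-1}\Bigl(1-\frac1{q(q^2-1)}\Bigr).
$$
Let $\omega_k$ be the multiplicative function given, with
$i=\lfloor j/2\rfloor$, by
$$
\omega_k(q^j)=\begin{cases}
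\dfrac1{q^{j-1}(q-1)}&\text{if }k\not\equiv1\pmod{q^{\lceil j/2\rceil}},\\[3ex]
\dfrac{q^{i+1}+q^i-1}{q^{j+i-1}(q^2-1)}
&\text{if }k\equiv1\pmod{q^{\lceil j/2\rceil}}.
\end{cases}
$$
The theorems of Vl\u{a}du\c{t}~\cite{Vlad} and Howe~\cite{Howe} give,
respectively,
\begin{align}
\#\cC_p/p^2&=\vartheta_p+O(p^{-1/2+o(1)}),\label{eq:Vlad}\\
\#\cD_p(m)/p^2&=\omega_p(m)+O(m^2p^{-1/2})\qquad(m\ge1).\label{eq:Howe}
\end{align}
Those papers count isomorphism classes rather than pairs. This changes the
proportions by $O(1/p)$, because all but $O(1)$ of the $2p+O(1)$ classes
consist of exactly $(p-1)/2$ pairs, and none is larger.

\section{Main Results}

\subsection{Distribution of curves over finite fields}

\begin{theorem}\label{thm:aver}
For every $\eps>0$ there is $\delta>0$ such that, if $A$ and $B$
satisfy~\eqref{eq:range} and $\cS_p\subseteq\Fp^2$ is an invariant set for
each $p\le x$, then
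$$
\sum_{p\le x}\Delta_p(\cS_p,A,B)\ll AB\,x^{1-\delta}.
$$
\end{theorem}

\begin{proof}
By symmetry we may assume that $A\ge B$. We apply Lemma~\ref{lem:key} with
$H=x/A$ and sum over $p$. For each $p$, choose a nonprincipal character
$\chi$ modulo $p$ with $|S(\chi,B)|$ maximal. These characters have distinct
prime moduli, so Lemma~\ref{lem:char} applies to them and gives
$$
\sum_{p\le x}\bigl(A\,\sigma_p(B)+B+AB/p\bigr)
\ll AB\,(x^{1-\eta}+x^{1-\eps}+\log x).
$$
Since $B\le A$, we have $BH\le x$. If $B\le x^2$, then Lemma~\ref{lem:coll}
and the Cauchy inequality yield
$$
A\sum_{p\le x}V_p(H,B)^{1/2}\le A(BH)^{1/2}x^{1+o(1)}
=(AB)^{1/2}x^{3/2+o(1)}\le AB\,x^{1-\eps/2+o(1)}.
$$
If $B>x^2$, then $H<1/x$, and the trivial bound
$V_p(H,B)^{1/2}\ll BH\log x$ shows that the left side is $O(AB\log x)$.
\end{proof}

Each of our three counting functions is a sum of the form
\begin{equation}\label{eq:transfer}
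\sum_{p\le x}M_p(\cS_p,A,B)=4AB\sum_{p\le x}\frac{\#\cS_p}{p^2}
+O(AB\,x^{1-\delta}),
\end{equation}
so it remains only to insert the densities.

\subsection{Sato--Tate law on average}

\begin{theorem}\label{thm:ST}
For every $\eps>0$ there is $\delta>0$ such that
$$
N^{\tt ST}_{\alpha,\beta}(A,B;x)
=\bigl(4\muST(\alpha,\beta)+O(x^{-\delta})\bigr)AB\,\pi(x),
$$
uniformly for $A,B$ satisfying~\eqref{eq:range} and
$0\le\alpha<\beta\le\pi$.
\end{theorem}

\begin{proof}
Take $\cS_p=\cT_p(\alpha,\beta)$ in~\eqref{eq:transfer} and apply
Lemma~\ref{lem:ST}. Since $\pi(x)\gg x/\log x$, the result follows with a
smaller~$\delta$.
\end{proof}

\subsection{Cyclicity on average}

Let $\pi(x;n,k)$ count the primes up to $x$ that are congruent to $k$
modulo~$n$. The Siegel--Walfisz theorem (see~\cite[Corollary~5.29]{IK})
states that, for any fixed $C>0$,
\begin{equation}\label{eq:SW}
\pi(x;n,k)=\frac{\pi(x)}{\varphi(n)}+O_C\bigl(x(\log x)^{-C}\bigr)
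\end{equation}
uniformly for $n\ge1$ and $\gcd(k,n)=1$. Put
$$
\varTheta=\prod_q\Bigl(1-\frac1{q(q-1)(q^2-1)}\Bigr).
$$

\begin{theorem}\label{thm:C}
Fix $\eps,K>0$. Uniformly for $A,B$ satisfying~\eqref{eq:range},
$$
N^{\tt C}(A,B;x)=\bigl(4\varTheta+O((\log x)^{-K})\bigr)AB\,\pi(x).
$$
\end{theorem}

\begin{proof}
We have $\vartheta_p=\sum_{n\mid p-1}g(n)$, where $g$ is multiplicative,
supported on squarefree integers, and $g(q)=-1/(q(q^2-1))$. The series
$\sum_n|g(n)|$ converges and $\sum_ng(n)/\varphi(n)=\varTheta$. Hence,
by~\eqref{eq:SW},
$$
\sum_{p\le x}\vartheta_p=\sum_{n=1}^\infty g(n)\,\pi(x;n,1)+O(1)
=\varTheta\,\pi(x)+O\bigl(x(\log x)^{-K-1}\bigr).
$$
Now take $\cS_p=\cC_p$ in~\eqref{eq:transfer} and use~\eqref{eq:Vlad}.
\end{proof}

\subsection{Divisibility on average}

Put
$$
m_0=\prod_{q^j\,\|\,m}q^{\lceil j/2\rceil}\mand
\Omega_m=\frac1{\varphi(m_0)}
\sum_{\substack{1\le k\le m_0\\ \gcd(k,m_0)=1}}\omega_k(m).
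$$

\begin{theorem}\label{thm:D}
Fix $\eps,K>0$. Uniformly for $A,B$ satisfying~\eqref{eq:range} and
$1\le m\le(\log x)^K$,
$$
N^{\tt D}_m(A,B;x)=\bigl(4\,\Omega_m+O((\log x)^{-K})\bigr)AB\,\pi(x).
$$
\end{theorem}

\begin{proof}
The number $\omega_p(m)$ lies in $[0,1]$ and depends only on $p$ modulo
$m_0$, where $m_0\le(\log x)^K$. Applying~\eqref{eq:SW} with $C=2K+1$ to
each reduced residue class, we get
$$
\sum_{p\le x}\omega_p(m)=\Omega_m\,\pi(x)+O\bigl(x(\log x)^{-K-1}\bigr).
$$
Now take $\cS_p=\cD_p(m)$ in~\eqref{eq:transfer} and use~\eqref{eq:Howe}.
\end{proof}

\section{Individual Primes}\label{sec:single}

Lemma~\ref{lem:key} also gives the theorem of~\cite[Section~3.1]{BS}. Its
error terms are
\begin{align*}
\cE_1&=\min\bigl\{A\,\sigma_p(B)+A^{1/2}Bp^{1/4},\
B\,\rho_p(A)+AB^{1/2}p^{1/4}\bigr\}+(ABp)^{1/2},\\
\cE_2&=\min\bigl\{A\,\sigma_p(B)+B^{1/2}p\log p,\
B\,\rho_p(A)+A^{1/2}p\log p\bigr\}.
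\end{align*}
The sets of elliptic curves allowed there are closed under isomorphism, and
so they are invariant.

\begin{theorem}\label{thm:single}
If $\cS\subseteq\Fp^2$ is invariant and $1\le A,B\le(p-1)/2$, then
$$
\Delta_p(\cS,A,B)\ll\min\{\cE_1\,p^{o(1)},\ \cE_2\}.
$$
\end{theorem}

\begin{proof}
By symmetry it suffices to obtain the first alternative in each of $\cE_1$
and $\cE_2$. Apply Lemma~\ref{lem:key} with $H=p/A$ and write $V=V_p(H,B)$.
The terms $B$ and $AB/p\le A$ are absorbed by both bounds, so we need only
estimate $AV^{1/2}$.

Given $h_1,h_2,b_1$, there are $O(1)$ choices for $b_2$. Thus
$V\ll B(H\log p)^2$, that is, $AV^{1/2}\ll B^{1/2}p\log p$. This proves the
bound with~$\cE_2$.

For $\cE_1$ we may assume that $A\ge p^{1/2}$, since otherwise
$\Delta_p(\cS,A,B)\ll AB\le A^{1/2}Bp^{1/4}$. For $Y\ge1$ and
$\lambda\in\Fp^*$, let $r_Y(\lambda)$ be the sum of $w_Y(h)w_Y(h')$ over
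$1\le h,h'<p$ with $h\equiv\lambda h'\pmod p$, and put
$$
T(Y)=\sum_{\lambda\in\Fp^*}r_Y(\lambda)^2
=\sum_{\substack{1\le h_1,\dots,h_4<p\\
h_1h_2\equiv h_3h_4\ (\mathrm{mod}\ p)}}\ \prod_{i=1}^4w_Y(h_i).
$$
For fixed $h_3,h_4$, the product $n=h_1h_2<p^2$ lies in one class
modulo~$p$, and $w_Y(h_1)w_Y(h_2)\le\min\{1,Y^2/n\}$. The divisor bound gives
$$
T(Y)\le p^{o(1)}(Y\log p)^2\Bigl(1+\sum_{j=1}^p\frac{Y^2}{jp}\Bigr)
\le p^{o(1)}\,Y^2(1+Y^2/p).
$$
Since $w_B=1$ on $[1,B]$ and $H\le p^{1/2}$, the Cauchy inequality now yields
$$
V\le\sum_{\lambda^6=\nu^4}r_H(\lambda)\,r_B(\nu)\ll\bigl(T(H)T(B)\bigr)^{1/2}
\le p^{o(1)}HB\,(1+Bp^{-1/2}).
$$
Hence $AV^{1/2}\le p^{o(1)}\bigl((ABp)^{1/2}+A^{1/2}Bp^{1/4}\bigr)$, as
required.
\end{proof}

\section{Further Remarks}

For $h\ne0$, Lemma~\ref{lem:key} uses only the absolute value of the
geometric sum. The longer side of the box in
Theorems~\ref{thm:aver}--\ref{thm:D} may therefore be translated by any
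integer.

Some statement like Lemma~\ref{lem:char} is implicit in any proof of
Theorem~\ref{thm:aver}. Indeed, if $\cS_p$ is the set of pairs in which $b$
is a nonzero square, the theorem gives cancellation in $\sum_{b\le B}(b/p)$
for almost all $p\equiv1\pmod4$.

We have not tried to optimize $\delta$, whose value is also left unspecified
in the Sato--Tate theorem of~\cite{BS}. Lemma~\ref{lem:ST} is weaker than
the estimate
$\#\cT_p(\alpha,\beta)=\muST(\alpha,\beta)p^2+O(p^{7/4})$ of~\cite{BS,MP},
but it is all that the theorem requires. A reader who prefers to quote that
estimate needs only Lemmas~\ref{lem:char}--\ref{lem:coll}.

\end{document}
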